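\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cay}{\mathbb{OP}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Cl}{\mathrm{Cl}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title[Clifford structures and linear syzygies]{Clifford structures and projective manifolds with linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the linearly normal, secant defective projective manifolds defined by quadrics with linear syzygies, when the secant variety is the whole space or the secant defect is at least $3$. They are quadrics and linear sections of $\PP^1\times\PP^k$, of Grassmannians of lines, of the spinor tenfold and of the Cayley plane. This proves a conjecture of Ionescu and Russo for these manifolds. We also describe an even Clifford structure on the space of entry loci. As an application of the classification, we list all manifolds with Green's property $N_2$ whose codimension is smaller than their dimension.

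\bigskip\noindent
2020 {\it Mathematics Subject Classification}: Primary 14N07, 14J45, 13D02, 14E05.

\medskip\noindent
{\it Keywords:} Clifford structure, linear syzygies, secant defect, entry locus, Cremona transformation, Cayley plane.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to classify the complex projective manifolds which are defined by quadrics with linear syzygies and have small codimension. We also describe a holomorphic version of the {\em even Clifford structures} of Moroianu and Semmelmann \cite{MS}.

Let $X^n\subset\PP^N$ be a manifold with secant variety $SX$ and {\em secant defect} $\delta=2n+1-\dim SX$. The secant lines through a general point of $SX$ meet $X$ along a variety of dimension $\delta$, the {\em entry locus}. If $X$ is defined by quadrics with linear syzygies, the entry loci are quadrics \cite{HKS}, \cite{Ve}. In \cite[Theorem 3.6]{MS}, a fibration by round spheres tangent to the curvature constancy induces an even Clifford structure on its base. Here the entry loci replace the spheres, and their parameter space acquires an even Clifford structure of rank $\delta+2$.

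Ionescu and Russo \cite{IR2} conjectured that a secant defective manifold with quadratic entry loci, whose Picard group is generated by the hyperplane class, is a linear section of a rational homogeneous manifold. They classified the examples with other Picard groups in \cite{IR1}. Russo \cite{Ru} treated the range $\delta\ge n/2$, and Fu \cite{Fu} proved that $\delta\le (n+8)/3$ unless $X$ is a quadric. These two results come from passing repeatedly to the variety of lines through a point. Each passage lowers $\delta$ by $2$, so the method says little when $\delta$ is small. For base loci of certain birational maps, classifications are given in \cite{ESB} and \cite{FH}.

Clifford algebras have been used in this subject before. Landsberg \cite{La} found them in the second fundamental form of secant defective varieties, and Nash \cite{Na} gave a K-theoretic proof of Russo's divisibility theorem for $n-\delta$. The correspondence between Clifford modules and matrix factorizations of quadrics is in \cite{BEH}.

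Our central result is Theorem \ref{fill}. It classifies the manifolds with linear syzygies such that $SX=\PP^N$, for {\em every} $\delta\ge1$. The decisive case is $\delta=1$, where the Clifford structure has rank $3$, that is, it is quaternionic. The second fundamental form of $X$ then defines a Cremona transformation. The syzygies force the normal bundle of the graph of this transformation to descend, up to a twist, to the target. We compute the second Chern character of the resulting bundle in two ways, and find that $n-\delta\le4$.

Section \ref{small} contains the applications. Theorem \ref{three} classifies the manifolds with linear syzygies and $\delta\ge3$. Theorem \ref{codim} classifies those of codimension $c<n$, and also those with $c=n\ge11$. For comparison, manifolds defined by quadrics were classified for $c\le n/2$ in \cite{IR3}.

We do not prove the conjecture of Ionescu and Russo in full. The hypothesis on syzygies is used in an essential way, and manifolds with $\delta\le2$ and $SX\ne\PP^N$ are not classified.

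\section{Clifford structures on spaces of entry loci}

We work over $\CC$, and $\PP V$ is the space of lines in $V$. A {\em manifold} $X\subset\PP V=\PP^N$ is a smooth, irreducible, non-degenerate proper subvariety. We write $n$ for its dimension, $H$ for its hyperplane class, and put $m:=n-\delta$. It is {\em prime} if $H$ generates its Picard group. Linear sections are always transverse. We denote by $G(2,k)$ the Grassmannian of planes in $\CC^k$, by $S_{10}\subset\PP^{15}$ the spinor tenfold, and by $\Cay\subset\PP^{26}$ the complex Cayley plane.

\begin{defn}\label{lp}
Let $X\subset\PP V$ be a smooth closed subscheme, possibly empty or disconnected. Let $\Psi:V\times V\to V'$ be a symmetric bilinear map, and let $U$ be the space of bilinear forms $\sigma$ on $V\times V'$ such that $\sigma(v,\Psi(v,v))=0$ for all $v$. We say that $X$ is {\em linearly presented} by $\Psi$ if the natural maps form an exact sequence
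\begin{equation}\label{pres}
U\otimes\cO(-1)\longrightarrow V'^*\otimes\cO\longrightarrow\cI_X(2)\longrightarrow0 .
\end{equation}
\end{defn}

Recall that $X$ has {\em property $N_2$} if it is projectively normal, its ideal is generated by quadrics, and their syzygies are generated by linear ones. Such an $X$ is linearly normal and linearly presented. Restricting \eqref{pres} shows that linear sections of a linearly presented manifold are linearly presented.

Let $X$ be linearly presented. As it is a local complete intersection, the blow-up of $\PP V$ along $X$ is $\mathrm{Proj}\,\mathrm{Sym}\,\cI_X$. Therefore
\begin{equation}\label{graph}
\mathrm{Bl}_X\PP V=\{\sigma=0\ \text{for all }\sigma\in U\}\subset\PP V\times\PP V'
\end{equation}
as schemes. In particular, the fibres of the second projection $\phi$ are reduced linear subspaces of $\PP V$.

Take $[p]\in SX\setminus X$, put $w=\Psi(p,p)$, and let $\PP E$ be the fibre of $\phi$ over $[w]$. Then $\Psi|_{E\times E}=q\,w$ for a symmetric form $q$, and $X\cap\PP E$ is the quadric $Q=\{q=0\}$. Every secant line through $[p]$ is contracted by $\phi$, so it lies in $\PP E$. Hence $Q$ is the entry locus of $[p]$. This argument is taken from \cite{HKS} and \cite{Ve}.

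For $[x]\in X$, the affine tangent space is $\hat T_x=\ker\Psi(x,\cdot)$. We put
$$T_x:=\hat T_x/\CC x,\qquad N_x:=\Psi(x,V)\simeq V/\hat T_x .$$
Differentiating $\Psi(x,x)=0$ twice along curves in the cone over $X$ shows that $\Psi$ induces a map $\psi:T_x\times T_x\to N_x$. Up to a constant factor, $\psi$ is the second fundamental form. Its zero scheme $\cL_x\subset\PP T_x$ is the Hilbert scheme of lines of $X$ through $[x]$. If $x$ is general, each such line $\lambda$ has nef normal bundle, and $\cL_x$ is smooth at $[\lambda]$, of dimension $-K_X\cdot\lambda-2$ (cf. \cite[Proposition 2.2]{Ru}).

We will use the following known facts.

\begin{thm}[Russo, Ionescu--Russo]\label{known}
Let $X$ be a manifold with $\delta\ge1$ whose general entry locus is a quadric.
\begin{enumerate}
\item[(a)] This quadric is smooth. If $\delta\ge2$, a general hyperplane section of $X$ has secant defect $\delta-1$. If $m=0$, then $X$ is a quadric. If $SX=\PP^N$, then $X$ is linearly normal.
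\item[(b)] If $\delta\ge3$, then $X$ is prime. For general $x$, $\cL_x\subset\PP T_x$ is a manifold of dimension $\frac{n+\delta}2-2$ and secant defect $\delta-2$, with secant variety $\PP T_x$.
\item[(c)] If $X$ is linearly normal, not prime, and $N\le2n$, then it is a conic, $\PP^2\times\PP^2$, a Segre variety $\PP^1\times\PP^k$, or a hyperplane section of the latter.
\end{enumerate}
\end{thm}

For (a) and (b) see \cite[Section 1 and Theorem 2.3]{Ru}. Part (c) is obtained by imposing $N\le2n$ on the list of conic-connected manifolds in \cite[Theorem 2.2]{IR1}.

We now adapt the main definition of \cite{MS}. No metric on the base is needed here.

\begin{defn}
A {\em holomorphic even Clifford structure} of rank $r$ on a complex manifold $M$ consists of a rank $r$ vector bundle $E$, a non-degenerate quadratic form $q$ on $E$ with values in a line bundle, and a $\Cl^0(E,q)$-module structure on $TM$.
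\end{defn}

Let $X$ be a linearly presented manifold with $\delta\ge1$ and $m\ge1$. Its general entry loci are parametrized by a smooth open subset $M$ of $\phi(SX\setminus X)$. Fix a general $[w]\in M$, with $E$, $q$, $Q$ as above, so that $\dim E=\delta+2$. By Terracini's lemma, the affine tangent space of $SX$ at a general point of $\PP E$ is $F:=\sum_{[e]\in Q}\hat T_e$. We set
$$S:=F/E,\qquad S':=\hat T_wM/\CC w .$$

\begin{prop}\label{cliff}
The spaces $S$ and $S'$ have dimension $2m$, and $\Psi(e,\cdot)$ induces a map $c(e):S\to S'$ for every $e\in E$. There are maps $c'(e):S'\to S$, linear in $e$, such that
\begin{equation}\label{mf}
c'(e)c(e)=q(e,e)\,\mathrm{id},\qquad c(e)c'(e)=q(e,e)\,\mathrm{id}.
\end{equation}
They define a holomorphic even Clifford structure of rank $\delta+2$ on a dense open subset of $M$. The normal bundle $\cN_{Q/X}$ is the cokernel of $c:S\otimes\cO_{\PP E}(-1)\to S'\otimes\cO_{\PP E}$.
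\end{prop}

\begin{proof}
We have $\dim F=2n+2-\delta$, so $\dim S=2m$. If $q(e,e)\ne0$, the kernel of $\Psi(e,\cdot):V\to V'/\CC w$ is $E$, because the fibre of $\phi$ is the reduced scheme $\PP E$. For general $e$, the image of $F$ is $S'$ by generic smoothness. Thus $c(e)$ is defined for all $e$ by linearity, and is invertible for general $e$.

For $[e]\in Q$ we have $\Psi(e,E)=\CC w$, since $q$ is non-degenerate. Hence
\begin{equation}\label{ker}
\ker c(e)=(\hat T_e+E)/E\simeq\hat T_e/e^\perp ,
\end{equation}
where $e^\perp\subset E$ is the affine tangent space of $Q$. This kernel has dimension $m$. So $\det c$, of degree $2m$, vanishes to order at least $m$ along $Q$, and is a constant multiple of $q^m$. The adjugate of $c$ vanishes to order at least $m-1$ along $Q$. It follows that $c'(e):=q(e,e)c(e)^{-1}$ is linear in $e$, which gives \eqref{mf}.

The endomorphisms $s_{ef}:=-c(e)c'(f)$ of $S'$ satisfy
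$$s_{ef}+s_{fe}=-2q(e,f),\qquad s_{fe}\,s_{eg}=-q(e,e)\,s_{fg}.$$
The proof of \cite[Lemma 4.1]{MS}, which is valid over $\CC$, shows that these relations make $S'$ a $\Cl^0(E,q)$-module. The same holds for $T_{[w]}M=\mathrm{Hom}(\CC w,S')$.

Finally, by \eqref{ker}, $\cN_{Q/X}(-1)$ is the kernel of $c$ on $Q$. As for any matrix factorization of $q$, we have $\ker c=\mathrm{im}\,c'$ and $\ker c'=\mathrm{im}\,c$ on $Q$. So $c'$ identifies the cokernel of $c$ with $\cN_{Q/X}$.
\end{proof}

Two consequences will be needed. Both are also obtained in \cite[Section 2]{Ru}, by deforming conics.

\begin{cor}\label{conic}
{\rm (i)} A smooth conic $C\subset Q$ satisfies $-K_X\cdot C=n+\delta$.

{\rm (ii)} If $\delta=1$ and $SX=\PP^N$, then $\psi:\PP T_x\dashrightarrow\PP N_x$ is dominant for general $x$.
\end{cor}

\begin{proof}
(i) On the plane of $C$, the bundle $\cN_{Q/X}|_C$ is the cokernel of an injective map $\cO(-1)^{2m}\to\cO^{2m}$. It has rank $m$ and Euler characteristic $2m$, hence degree $m$. Adding $-K_Q\cdot C=2\delta$ gives the result.

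(ii) Here $N=2n$, so $T_x$ and $N_x$ have the same dimension. We may take $[x]\in Q$. Choose $f\in x^\perp\subset E$ with $q(f,f)\ne0$. Then $\psi(f,f)$ spans $\CC w$, and the differential of $\psi$ at $[f]$ is, up to a scalar, the restriction of $c(f)$ to $\hat T_x/x^\perp$. It is injective by \eqref{mf}.
\end{proof}

Next we show that linear presentations pass to varieties of lines.

\begin{lem}\label{inherit}
Let $X$ be smooth and linearly presented by $\Psi$, and let $x$ be a general point of a component of $X$. Then $\cL_x\subset\PP T_x$ is linearly presented by $\psi$. Moreover, $\dim V'-\dim N_x$ linear syzygies suffice in this presentation.
\end{lem}

\begin{proof}
Let $\sigma\in U$. Polarizing its defining identity gives
$$\sigma(x,\Psi(v,u))+\sigma(v,\Psi(x,u))=0\qquad(v\in\hat T_x,\ u\in V).$$
Taking $v=x$, we see that $\sigma(x,\cdot)$ lies in the annihilator $N_x^\perp\subset V'^*$. So $\sigma$ induces a form on $T_x\times N_x$, which is a linear syzygy of $\psi$. By the same identity, this form depends only on $\sigma(x,\cdot)\in N_x^\perp$.

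Let $\cF$ be the cokernel of $U\otimes\cO(-1)\to N_x^*\otimes\cO$ on $\PP T_x$. It remains to show that the surjection $\cF\to\cI_{\cL_x}(2)$ is an isomorphism.

Identify $T_x$ with a complement of $\CC x$ in $\hat T_x$. For $v\in T_x$ and $\nu\in N_x$ we have
$$\sigma(x+v,\nu)=\sigma(v,\nu),\qquad\Psi(x+v,x+v)=\psi(v,v).$$
By \eqref{pres}, the pull-back of $\cF$ to $T_x\setminus\{0\}$ is therefore obtained by pulling back $\cI_X(2)$ under $v\mapsto[x+v]$ and dividing by the image of $N_x^\perp$. In particular, the Koszul relations between the components of $\psi$ hold in $\cF$. This proves the claim outside $\cL_x$.

Let now $[v]\in\cL_x$, with corresponding line $\lambda$. The fibre of $\cF$ at $[v]$ is dual to $N_x\cap N_{x+v}$. Both $\cN_X^*(2)$ and $\cN_X(-1)$ are globally generated, so
$$\cN_X^*(2)|_\lambda\simeq\cO^j\oplus\cO(1)^{l},\qquad j=\deg\cN_X(-1)|_\lambda=\dim_xX+1+K_X\cdot\lambda .$$
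Thus $j$ is the codimension of $\cL_x$ at $[v]$. By \eqref{pres}, the kernel of $V'^*\otimes\cO_\lambda\to\cN_X^*(2)|_\lambda$ is a quotient of $U\otimes\cO_\lambda(-1)$, so its $H^1$ vanishes. Hence $V'^*$ surjects onto $H^0(\cN_X^*(2)|_\lambda)$. Evaluating at two points of $\lambda$ gives $\dim(N_x+N_{x+v})=j+2l$, that is, $\dim(N_x\cap N_{x+v})=j$.

Near $[v]$, the sheaf $\cF$ is thus generated by $j$ elements of $N_x^*$. Their images generate the ideal of the smooth scheme $\cL_x$, so they form a regular sequence. All relations between these images are Koszul relations, and those hold in $\cF$.
\end{proof}

The classification rests on the next statement.

\begin{prop}\label{crem}
Let $T$ and $T'$ be vector spaces of dimension $2a+1$. Let $Z\subset\PP T$ be smooth, empty or of pure dimension $a-1$, and linearly presented by $\psi:T\times T\to T'$. If $\psi:\PP T\dashrightarrow\PP T'$ is dominant, then $a\le2$.
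\end{prop}

\begin{proof}
Assume $a\ge2$. Let $\Gamma\subset\PP T\times\PP T'$ be the blow-up of $Z$, with exceptional divisor $D$. The hyperplane classes of the two factors are $H$ and $h=2H-D$. The projection $\phi:\Gamma\to\PP T'$ is generically finite with linear fibres, so it is birational. In particular $Z\ne\emptyset$. Since $Z$ has codimension $a+1$,
$$-K_\Gamma=(2a+1)H-aD=H+ah .$$

{\bf Step 1. The normal bundle descends.} Let $\cR$ be the normal bundle of $\Gamma$ in $\PP T\times\PP T'$. It has rank $2a$, and
$$c_1(\cR)=(2a+1)(H+h)+K_\Gamma=2aH+(a+1)h .$$
By \eqref{graph}, the bundle $\cR^*(H+h)$ is globally generated. Its first Chern class is $(a-1)h$. The corresponding morphism from $\Gamma$ to a Grassmannian is therefore constant on the fibres of $\phi$, which are connected, and so it factors through $\phi$. We obtain a vector bundle $\cV$ on $\PP T'$ such that
$$\cR(-H)\simeq\phi^*\cV,\qquad c_1(\cV)=a+1,\qquad\cV^*(1)\text{ is globally generated.}$$

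Fix a point $w\in\PP T'$ over which $\phi$ is an isomorphism. The composition
$$T\otimes\cO_\Gamma\longrightarrow T_{\PP T}(-H)|_\Gamma\longrightarrow\cR(-H)$$
is surjective over $w$, since $\Gamma$ is a graph over $\PP T'$ there. Hence the global sections of $\cV$ generate it at $w$. On {\em every} line $\ell$ through $w$, all summands of $\cV$ thus have degree $0$ or $1$, so that
$$\cV|_\ell\simeq\cO(1)^{a+1}\oplus\cO^{a-1}.$$

{\bf Step 2. A first computation of $\ch_2(\cV)$.} The blow-up of $\PP T'$ at $w$ is a $\PP^1$-bundle $\pi$ over the space $P\simeq\PP^{2a-1}$ of lines through $w$. The splitting type is constant on the fibres of $\pi$. As usual \cite{OSS}, this gives on the blow-up an exact sequence
$$0\longrightarrow\pi^*A\otimes\cO(h)\longrightarrow\cV\longrightarrow\pi^*B\longrightarrow0,$$
where $A$ and $B$ are vector bundles on $P$ of ranks $a+1$ and $a-1$. On the exceptional divisor it becomes
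\begin{equation}\label{taut}
0\longrightarrow A\longrightarrow\cV_w\otimes\cO_P\longrightarrow B\longrightarrow0 .
\end{equation}
Put $j:=\deg B=-\deg A$. Integrating over the strict transform of a plane through $w$, which is ruled over a line of $P$, we get
\begin{equation}\label{one}
\ch_2(\cV)=\tfrac{a+1}2-j .
\end{equation}

{\bf Step 3. A second computation.} Choose a plane $\Pi$ in a fibre $\PP^a$ of $D\to Z$. On $\Pi$ we have $H=0$, and $\phi$ maps $\Pi$ isomorphically onto a plane of $\PP T'$. The bundle $T_\Gamma|_\Pi$ has a filtration with quotients $T_{\PP^a}|_\Pi$, $\cO^{a-1}$ and $\cO(-1)$. Therefore
\begin{equation}\label{two}
\ch_2(\cV)=\int_\Pi\big(\ch_2(T_{\PP T'})-\ch_2(T_\Gamma)\big)=\tfrac{2a+1}2-\tfrac{a+2}2=\tfrac{a-1}2 .
\end{equation}

From \eqref{one} and \eqref{two} we get $j=1$. So \eqref{taut} defines a morphism from $P$ to the Grassmannian of $(a+1)$-planes in $\cV_w\simeq\CC^{2a}$ whose Pl\"ucker coordinates are linear forms. It embeds $P$ as a linear subspace. Linear subspaces of this Grassmannian have dimension at most $a+1$. Hence $2a-1\le a+1$.
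\end{proof}

\begin{rem}\label{sharp}
The value $a=2$ is attained by the quadrics through an elliptic quintic curve in $\PP^4$. The hypothesis on syzygies cannot be dropped, since there are quadratic Cremona transformations of $\PP^6$ whose base scheme is a smooth surface \cite{HKS}.
\end{rem}

We can now classify the linearly presented manifolds $X$ with $\delta\ge1$ and $SX=\PP^N$. They are linearly normal by Theorem \ref{known}(a), and $N=n+m+1\le2n$. If $m=0$, then $X$ is a quadric, so we assume $m\ge1$.

{\bf Case 1. $X$ is not prime.} The secant variety of $\PP^2\times\PP^2$ is a cubic hypersurface. By Theorem \ref{known}(c), $X$ is therefore $\PP^1\times\PP^k$ or a hyperplane section of it.

{\bf Case 2. $X$ is prime.} By Corollary \ref{conic}(i), $m=2a$ is even and $-K_X=(n-a)H$. Let $Y\subset\PP^{4a+2}$ be the section of $X$ by $\delta-1$ general hyperplanes. It is a linearly presented manifold of dimension $2a+1$ and secant defect $1$. So $SY=\PP^{4a+2}$, and $-K_Y=(a+1)H$ by adjunction.

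At a general point $y\in Y$, the spaces $T_y$ and $N_y$ have dimension $2a+1$, and the smooth scheme $\cL_y$ is empty or of pure dimension $a-1$. It is linearly presented by $\psi$ (Lemma \ref{inherit}), and $\psi$ is dominant (Corollary \ref{conic}(ii)). Proposition \ref{crem} gives $a\le2$.

\noindent$\bullet$ If $a=1$, then $n\ge3$, $-K_X=(n-1)H$ and $h^0(H)=n+4$. So $X$ is a del Pezzo manifold of degree $5$, and thus a linear section of $G(2,5)$ \cite{Fj}.

\noindent$\bullet$ If $a=2$, then $n\ge5$, $-K_X=(n-2)H$ and $h^0(H)=n+6$. So $X$ is a prime Fano manifold of coindex $3$ and genus $7$, and thus a linear section of $S_{10}$ \cite{Mu}, \cite{BKM}.

Conversely, let $G$ be one of the homogeneous varieties in Table 1, or in Table 2 below, with secant defect $\delta_G$. It is classical that $G$ is arithmetically Cohen--Macaulay and has property $N_2$. Its linear sections $X$ of codimension $i<\delta_G$ then have property $N_2$ too. The entry loci of $X$ are cut out on those of $G$, so $\delta\ge\delta_G-i\ge1$. Corollary \ref{conic}(i) and adjunction now give $\delta=\delta_G-i$. This establishes our main result.

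\begin{thm}\label{fill}
The linearly presented manifolds $X\subset\PP^N$ with $\delta\ge1$ and $SX=\PP^N$ are exactly the linear sections of codimension $i$ of the varieties $G$ in Table 1.
\end{thm}

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
$G$ & $N-n$ & $i$ & $\delta$\\ \hline\hline
quadric $Q^n$ & $1$ & $0$ & $n$\\ \hline
$\PP^1\times\PP^k$, $k\ge2$ & $k$ & $0,1$ & $2-i$\\ \hline
$G(2,5)$ & $3$ & $0,\ldots,3$ & $4-i$\\ \hline
$S_{10}$ & $5$ & $0,\ldots,5$ & $6-i$\\ \hline
\end{tabular}

\smallskip
Table 1. Manifolds whose secant variety is the whole space
\end{center}

\section{Manifolds of small codimension}\label{small}

We now drop the condition $SX=\PP^N$ and apply Theorem \ref{fill} to the variety of lines through a point. To recover $X$ from this variety we use Proposition \ref{rec}, which is proved in the Appendix.

\subsection{Secant defect at least three}

Let $X$ be a linearly normal, linearly presented manifold with $\delta\ge3$, and put $Y=\cL_x$ for general $x$. By Theorem \ref{known}(b) and Lemma \ref{inherit}, $Y$ satisfies the hypotheses of Theorem \ref{fill}. Its codimension in $\PP T_x$ is $m/2+1$.

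If $Y$ is a quadric, then $m=0$ and $X$ is a quadric. Otherwise $Y$ is a linear section of $\PP^1\times\PP^{k-3}$ with $k\ge5$, of $G(2,5)$, or of $S_{10}$. By Proposition \ref{rec}, $X$ is then a linear section of $G(2,k)$, of $S_{10}$, or of $\Cay$ respectively. The converse was checked above, so we obtain:

\begin{thm}\label{three}
The linearly normal, linearly presented manifolds with $\delta\ge3$ are exactly those of Table 1 with $\delta\ge3$, and the linear sections of codimension $i$ of the varieties $G$ in Table 2.
\end{thm}

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
$G$ & $N-n$ & $i$ & $\delta$\\ \hline\hline
$G(2,k)$, $k\ge6$ & $(k-2)(k-3)/2$ & $0,1$ & $4-i$\\ \hline
$\Cay$ & $10$ & $0,\ldots,5$ & $8-i$\\ \hline
\end{tabular}

\smallskip
Table 2. Manifolds with $\delta\ge3$ and $SX\ne\PP^N$
\end{center}

\medskip

The entry loci of $G(2,k)$ and of $\Cay$ are parametrized by $G(4,k)$ and by $\mathrm{E}_6/\mathrm{Spin}(10)\cdot\mathrm{U}(1)$. These are the symmetric spaces of Clifford rank $6$ and $10$ in \cite[Table 2]{MS}.

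\subsection{The classification}

Let $X$ be a linearly normal, linearly presented manifold with $N\le2n$. If $SX=\PP^N$, then $\delta\ge1$ and Theorem \ref{fill} applies. If not, then $\delta\ge2n+2-N$, so Theorem \ref{three} applies unless $N=2n$ and $\delta=2$. We claim that $n\le10$ in this last case.

By Theorem \ref{known}(c) we may assume that $X$ is prime. Then $n=2s+2$ and $-K_X=(s+2)H$ by Corollary \ref{conic}(i). Suppose that $s\ge5$. The entry loci contain lines, so $Y=\cL_x\subset\PP^{2s+1}$ is non-empty and smooth, of pure dimension $s$. It is linearly presented by $\dim N_x=2s+2$ quadrics.

Apply Lemma \ref{inherit} to $Y$ at a general point $y$ of one of its components, where $\dim N_y=s+1$. For $Z=\cL_y\subset\PP^{s-1}$ we get an exact sequence
$$\cO(-1)^{s+1}\longrightarrow\cO^{s+1}\longrightarrow\cI_Z(2)\longrightarrow0 .$$
The first map cannot be surjective, so $\cI_Z\ne0$. Its kernel is then reflexive of rank one, say $\cO(-k)$. Write $\cI_Z(2)=\cI_{Z'}(2-u)$, where $0\le u\le2$ and $Z'$ has codimension at least $2$. Let $d\ge0$ be the degree of the codimension $2$ part of $Z'$. Comparing $\ch_1$ and $\ch_2$ gives
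$$k=s-1+u,\qquad(2-u)^2-2d=k^2-(s+1).$$
Hence $(s-1)^2\le s+5$, which is false for $s\ge5$. This proves the claim. Reading off the codimensions in the two tables, we arrive at:

\begin{thm}\label{codim}
Let $X$ be a linearly normal, linearly presented manifold of dimension $n$ and codimension $c\le n$, for instance one with property $N_2$. Then $X$ appears in Table 1 or Table 2, unless $c=n\le10$ and $\delta=2$. Those with $c<n$ are exactly:
\begin{enumerate}
\item the quadrics with $n\ge2$ and the Segre varieties $\PP^1\times\PP^{n-1}$;
\item the linear sections of $G(2,5)$ with $n\ge4$;
\item the linear sections of $S_{10}$ with $n\ge6$;
\item the linear sections of $G(2,6)$ with $n\ge7$;
\item the linear sections of $\Cay$ with $n\ge11$.
\end{enumerate}
\end{thm}

Three questions are left open by these results.
\begin{itemize}
\item The exceptional case of Theorem \ref{codim} contains $\PP^2\times\PP^2$ and linear sections of $G(2,6)$ and $\Cay$. Does it contain anything else?
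\item Which linearly presented manifolds have $\delta\in\{1,2\}$ and $SX\ne\PP^N$? Their Clifford structures have rank $3$ or $4$, and these ranks are also flexible in the Riemannian setting of \cite{MS}.
\item Does Theorem \ref{fill} hold for all manifolds with quadratic entry loci? By Remark \ref{sharp}, a proof would need more than the Cremona transformation at one point.
\end{itemize}

\section{Appendix. Recovering a linear section from its lines}

Let $G$ be $G(2,k)$ with $k\ge5$, or $S_{10}$, or $\Cay$. Let $Y_0\subset\PP T_0$ be respectively $\PP^1\times\PP^{k-3}$, $G(2,5)$, $S_{10}$, and put $r=4,6,8$. Let $\psi_0:T_0\times T_0\to N_0$ be given by all the quadrics through $Y_0$. We use the following classical facts (cf. \cite{Za}, \cite{ESB}, \cite{LM}).
\begin{itemize}
\item $G\subset\PP(\CC\oplus T_0\oplus N_0)$ is the closure of $\{[1:v:\psi_0(v,v)]\}$.
\item The blow-up $P_0$ of $\PP T_0$ along $Y_0$ is a $\PP^{r-1}$-bundle over the image $W_0$ of $\psi_0$, which is $G(2,k-2)$, $\PP^4$, $Q^8$ respectively.
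\item The exceptional divisor $D$ of $P_0$ is rational homogeneous under the linear automorphisms of $Y_0$.
\end{itemize}

For Grassmannians of lines and their hyperplane sections, results stronger than the next one are in \cite{Mok} and \cite{HL}. We give a uniform proof, by degeneration to an Euler-symmetric variety in the sense of \cite{FH2}.

\begin{prop}\label{rec}
Let $X$ be a linearly normal, linearly presented manifold with $\delta\ge3$. If $Y=\cL_x$ is a linear section of $Y_0$ for a general $x$, then $X$ is a linear section of $G$.
\end{prop}

\begin{proof}
Write $Y=Y_0\cap\PP T$ with $T=T_x\subset T_0$. Both $Y$ and $Y_0$ have codimension $m/2+1$. So $\dim W_0=m$, and $T$ has codimension $i=r-\delta$ in $T_0$. The blow-up $P$ of $\PP T$ along $Y$ is a complete intersection of $i$ members of $|H|$ in $P_0$, and it maps onto $W_0$. With $h=2H-D$, we have $-K_{P_0}=rH+\frac m2h$. Recall also that $-K_X=(\delta+\frac m2)H$.

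{\bf Step 1.} {\em For $\alpha,\beta\ge0$, the space $H^0(P,\alpha H+\beta h)$ is spanned by products of $\alpha$ linear forms and $\beta$ components of $\psi_0$. It is zero for $\alpha<0$.}

The vanishing is seen on the fibres over $W_0$. We prove the first assertion on $P_0$ by induction on $\alpha$. The products restrict onto $H^0(D,\alpha H+\beta h)$, which is irreducible by the Borel--Weil theorem. The kernel of the restriction is $H^0(P_0,(\alpha-2)H+(\beta+1)h)$, to which induction applies. Next, Kodaira vanishing gives $H^j(P_0,(\alpha-j)H+\beta h)=0$ for $1\le j\le i$, because $i<r$. By the Koszul complex, all sections on $P$ extend to $P_0$. In particular $H^0(P,h)=N_0^*$.

{\bf Step 2.} {\em Every quadric through $Y$ belongs to the second fundamental form of $X$.}

Blow up $x$, with exceptional divisor $E_1$. The scheme $X\cap\PP\hat T_x$ is the cone over $Y$. So the base scheme of $|H-2E_1|$ agrees with this cone outside $E_1$, and it meets $E_1$ in the smooth scheme $Y$. Comparing tangent spaces, we see that it is the strict transform of the cone, which is smooth and transverse to $E_1$.

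Blow it up, with exceptional divisor $E_2$, and call the result $\tilde X$. Then $L=H-2E_1-E_2$ is base point free. The divisor $E_1$ becomes $P$, and $L|_P=h$. We have $-K_{\tilde X}=(\delta+\frac m2)H-(n-1)E_1-\frac m2E_2$, hence
$$L-E_1-K_{\tilde X}=\big(\tfrac m2+1\big)L+\delta(H-E_1).$$
This class is nef and big, since $H-E_1$ defines the projection from $x$. By Kawamata--Viehweg vanishing, $H^0(\tilde X,L)\to H^0(P,h)$ is surjective. As $X$ is linearly normal, Step 2 follows.

{\bf Step 3.} {\em $X$ degenerates flatly to the closure $X_0$ of $\{[1:v:\psi_0(v,v)]:v\in T\}$.}

Let a section of $tH$ on $X$ vanish to order exactly $j$ at $x$, and to order exactly $s$ along a line $\lambda\ni x$. Its leading term along $\lambda$ is a non-zero section of $S^s\cN^*_{\lambda/X}(t)$ which vanishes to order at least $j-s$ at $x$. All summands of this bundle have degree at most $t$, so $s\ge j-t$. For $j\ge t$, the leading form of the section at $x$ therefore vanishes to order $j-t$ along $Y$. In other words, it lies in
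$$H^0\big(P,(2t-j)H+(j-t)h\big).$$
By Step 1, every leading form is thus a polynomial of degree at most $t$ in $v$ and $\psi_0(v,v)$; for $j<t$ this is obvious. So $h^0(X,tH)$ is at most the value at $t$ of the Hilbert function of $X_0$.

Together with Step 2, the case $t=1$ identifies $V$ with $\CC\oplus T\oplus N_0$ in such a way that $X$ is given near $x$ by $w=\psi_0(v,v)+O(|v|^3)$. The flat limit of $X$ under $(v,w)\mapsto(v/\varepsilon,w/\varepsilon^2)$, as $\varepsilon\to0$, contains $X_0$. By the bound on the Hilbert function, it equals $X_0$.

{\bf Step 4.} {\em $X_0=G\cap\Lambda$ as schemes, where $\Lambda=\PP(\CC\oplus T\oplus N_0)$.}

Use coordinates $[z:v:w]$. The equality is clear on $\{z\ne0\}$. The equations $zw=\psi_0(v,v)$ show that $G\cap\{z=0,\,v\ne0\}$ maps to $Y_0$. By homogeneity, the fibres have dimension at most $\dim G-1-\dim Y_0=m/2+1$. So the part over $Y$ has dimension at most $n-1$. The set $G\cap\PP N_0$ is $W_0$ if $G$ is a Grassmannian, and $\dim\PP N_0\le m+1$ in the other cases. In all cases its dimension is less than $n$. Thus $G\cap\Lambda$ is a proper intersection, hence Cohen--Macaulay, and it has a reduced and irreducible dense open subset.

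{\bf Step 5.} {\em Every small deformation of $X_0$ in $\PP:=\PP(\CC\oplus T_0\oplus N_0)$ is projectively equivalent to an intersection $G\cap\Lambda'$, with $\Lambda'$ linear of codimension $i$.}

By the Koszul complex, $H^1(\cO_{X_0})=0$, and all sections of $\cO_{X_0}(1)$ are linear forms. The index of $G$ is $\iota=r+m/2>i$, and $T_G(-j)=\Omega_G^{\dim G-1}(\iota-j)$. So $H^{j+1}(G,T_G(-j))=0$ for $1\le j\le i$ by Akizuki--Nakano vanishing. For $j=0$ this holds by Bott's rigidity theorem. Hence $H^1(T_G|_{X_0})=0$.

Consider the map $(g,\Lambda')\mapsto g(G\cap\Lambda')$ to the Hilbert scheme of $\PP$, where $g\in\mathrm{Aut}(\PP)$ and $\Lambda'$ is near $\Lambda$. In the sequence
$$0\longrightarrow\cO_{X_0}(1)^i\longrightarrow\cN_{X_0/\PP}\longrightarrow\cN_{G/\PP}|_{X_0}\longrightarrow0,$$
the variations of $\Lambda'$ give all sections of the first term. The variations of $g$ give all sections of $T_\PP|_{X_0}$, by the Euler sequence, and therefore all sections of the last term. So the differential of this map at $(1,\Lambda)$ is surjective. Its source is smooth, so its image contains a neighbourhood of $[X_0]$.

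By Step 3, that neighbourhood contains varieties projectively equivalent to $X$. Hence $X$ is equivalent to some $G\cap\Lambda'$, and this intersection is transverse because $X$ is smooth.
\end{proof}

\end{document}
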